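# Off-axis scalar absorption by rotating black holes with tidal charge as a sum over photon loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The high-frequency absorption cross section of subextreme rotating black holes with tidal charge is derived analytically, with error bounds, for massless scalar waves incident off the rotation axis. Kerr and Kerr–Newman black holes are included. For almost every incidence angle, the cross section equals the shadow area plus $\omega^{-3/2}$ times an explicit convergent sum over loops of spherical photon orbits, with remainder $O(\omega^{-2+\epsilon})$. Oscillations of order $1/\omega$, as in the known sinc approximation, are shown to occur if and only if the shadow is circular. For axial incidence, black holes with equal shadows are always distinguished by these oscillations. At fixed mass and fixed ratio of spin to extreme spin, a more negative tidal charge is shown to increase the high-frequency absorption.

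## 1. Introduction

At low frequencies a black hole absorbs massless scalar waves with a cross section equal to its horizon area [1]. At high frequencies the cross section oscillates about the capture cross section $\sigma_{\rm geo}$, which is the area of the shadow. These oscillations were found by Sánchez [2]. For spherical black holes, Décanini, Esposito-Farèse and Folacci [3] expressed them through the photon sphere in a sinc formula, whose amplitude decays as $1/\omega$.

That formula was extended to waves incident along the axis of Kerr black holes by Macedo et al. [4], and of Kerr–Newman black holes by Benone et al. [5]. For other directions, Ref. [4] approximates the individual transmission factors and leaves the extension of the formula as future work. The later off-axis studies known to us evaluate the partial-wave sum numerically [6,7] or work to first order in the spin [8].

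Rotating brane-world black holes have the Kerr–Newman form, with a tidal charge that may be negative [9,10]. De Oliveira [11] computed their absorption numerically and made four observations:

- absorption by near-extreme black holes grows as the tidal charge becomes more negative;
- regular oscillations accompany circular shadows;
- convergence to $\sigma_{\rm geo}$ seems faster for equatorial incidence;
- black holes with equal shadows can have different spectra.

In the present work we obtain the off-axis formula for the whole subextreme range of parameters, and use it to prove high-frequency versions of these observations. The sum over loops is modelled on closed-orbit theory in atomic physics [12,13]. The link between partial waves and spherical photon orbits is that of Yang et al. [14]. The main difficulty is to control infinitely many loops at once, with an error smaller than the oscillations.

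Section 2 describes the wave equation. Section 3 treats the photon orbits, the greybody factors and the partial-wave sum. The main theorem is stated and proved in Sec. 4, and Sec. 5 contains final remarks. We use natural units, and $C$ denotes positive constants that may change from line to line.

## 2. Wave-propagation description

### 2.1 The black hole

The metric is [10]

$$ds^2=\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2-\frac{\sin^2\theta}{\rho^2}\big[(r^2+a^2)d\phi-a\,dt\big]^2-\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),$$

with $\Delta=r^2-2Mr+a^2+b$ and $\rho^2=r^2+a^2\cos^2\theta$. The tidal charge $b$ may have either sign. We assume $M>0$ and $0<a<a_c=\sqrt{M^2-b}$. The horizon $r_+>M$ is the larger zero of $\Delta$, and $\Omega_H=a/(r_+^2+a^2)$.

### 2.2 Scalar waves

Write $\Phi=u(r)S_{lm}(\theta)e^{i(m\phi-\omega t)}$, where $S_{lm}e^{im\phi}$ are the oblate spheroidal harmonics, normalized in $L^2(S^2)$. Put $h=1/\omega$. These harmonics are the joint eigenfunctions of

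$$\hat L=-ih\partial_\phi,\qquad \hat K=-h^2\nabla^2_{S^2}+a^2\sin^2\theta-2a\hat L ,$$

with eigenvalues $\xi=hm$ and $K$. The same letters denote the classical symbols,

$$\xi=p_\phi,\qquad K=p_\theta^2+(\xi/\sin\theta-a\sin\theta)^2 .$$

Both eigenvalues and symbols satisfy $|\xi|\le a+\sqrt K$.

With $dy=dr/\Delta$, the radial equation is exactly

$$h^2u_{yy}+\mathcal R u=0,\qquad \mathcal R=P^2-K\Delta,\qquad P=r^2+a^2-a\xi. \tag{1}$$

Take the solution that is ingoing at the horizon and has unit incident amplitude. Its greybody factor is $\Gamma=1-|A_{\rm ref}|^2=-h\,{\rm Im}(\bar u u_y)$. For incidence angle $\gamma$, the absorption cross section is [4,11]

$$\sigma=4\pi^2h^2\langle\Gamma\rangle,\qquad \langle f\rangle\equiv\sum_{l,m}|S_{lm}(\gamma)|^2f(K,\xi). \tag{2}$$

Thus $\langle f\rangle$ is the diagonal value of the kernel of $f(\hat K,\hat L)$ at the point $x=(\gamma,0)$ of the sphere. The momenta at $x$ are the celestial coordinates $\alpha=-\xi/\sin\gamma$ and $\beta=p_\theta$. By reflection symmetry we may take $0\le\gamma\le\pi/2$.

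## 3. High-frequency absorption

### 3.1 Spherical photon orbits

For $\xi<1/\Omega_H$ let $K_c(\xi)=\min_{r>r_+}P^2/\Delta$ and $k=\sqrt{K_c}$. At a critical point $P=2r\Delta/(r-M)$, so that

$$k=\frac{2r\sqrt\Delta}{r-M},\qquad a\xi=r^2+a^2-k\sqrt\Delta .$$

Primes denote $d/dr$ in this subsection. Since $\Delta/(r-M)^2$ increases from 0 towards 1, we have $k'>0$ and $a\xi'=-\sqrt\Delta\,k'<0$. The critical point is therefore unique, and

$$\frac{dK_c}{d\xi}=-\frac{4ar}{r-M},\qquad \mu^2\equiv\tfrac12\partial_r^2\mathcal R=4r^2-\frac{4Mr\Delta}{(r-M)^2}>0 .$$

It follows that $K_c$ is strictly concave. Hence

$$\mathcal H=\tfrac12\big[K-K_c(\xi)\big]$$

is strictly convex in the momenta.

The captured rays are those with $\mathcal H<0$. Their closure is a compact subset of $\{\xi<1/\Omega_H\}$. Indeed, $|\xi|\le a+\sqrt K$, while $K_c\to0$ as $\xi\to1/\Omega_H>a$, and $K_c\le P^2/\Delta$ at any fixed large $r$. Over each point of the sphere $\mathcal H<0$ where $K=0$, so $\partial_p\mathcal H\ne0$ on $\Sigma=\{\mathcal H=0\}$. The shadow is the part of $\{\mathcal H<0\}$ lying over $x$.

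The flow of $\mathcal H$ on $\Sigma$ gives the spherical photon orbits in Mino time $\tau$, and $\mu$ is their Lyapunov exponent. With $g=(r+M)/(r-M)$ and $T$ the elapsed coordinate time,

$$\dot\theta=p_\theta,\qquad \dot\phi=\frac{\xi}{\sin^2\theta}+ag,\qquad \dot T=p\cdot\partial_p\mathcal H=\rho^2+\frac{2r(2Mr-b)}{r-M}>0 . \tag{3}$$

Define

$$B=\sqrt{k^2+4a\xi},\qquad A=\frac{B+k}2,\qquad c=\frac{B-k}{2a}.$$

Then $B^2=(kM/r)^2+4(2Mr-b)$ and $2Mr-b>r_+^2+a^2$. Hence $B>2a$ and $B'=(kM/rB)\,k'\in(0,k')$, which gives $A'>0$ and $c'<0$. Moreover,

$$p_\theta^2=v^2\Big(1-\frac{c^2}{\sin^2\theta}\Big),\qquad v^2=A^2-a^2\sin^2\theta>0 .$$

The orbits thus correspond to $-1\le c\le1$. Setting $\cos\theta=\sqrt{1-c^2}\,\sin\chi$ gives

$$\dot\chi=v,\qquad \frac{d\phi}{d\chi}=\frac{c}{\sin^2\theta}+af,\qquad f=\frac gv+\frac{ac}{v(A+v)}>0 .$$

The term $c/\sin^2\theta$ describes a great circle. In one latitudinal oscillation, which lasts $\tau_0=\oint d\chi/v$ and $T_0=\oint\dot T\,d\chi/v$, the orbit precesses by $2\pi\varpi$, where

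$$\varpi=\frac a{2\pi}\oint f\,d\chi .$$

We need the twist condition, discussed for Kerr in Ref. [15], for every $b$.

**Lemma 1.** $d\varpi/d\xi>0$ for $-1\le c\le1$.

*Proof.* At fixed $\chi$ we have $v^2=(A^2-a^2)\cos^2\chi+kB\sin^2\chi$, so $v'>0$. Also

$$f'=\frac{g'}v+\frac{ac'}{v(A+v)}-\frac{v'}{v^2}\Big[g+\frac{ac(A+2v)}{(A+v)^2}\Big]-\frac{acA'}{v(A+v)^2}.$$

The first two terms are negative. For $c\ge0$ the others are nonpositive.

For $c<0$ we have $k>A>B$, so $vv'\ge BA'$, and $A=B+a|c|>3a|c|$. Since $v\le A$,

$$\frac{a|c|(A+2v)}{(A+v)^2}\le\frac13,\qquad \frac{a|c|A'}{v(A+v)^2}\le\frac{v'}{v^2}\,\frac{a|c|}{4B}\le\frac{v'}{8v^2}.$$

As $g>1$, again $f'<0$. Finally, $\xi'<0$. ∎

**Loops.** Parametrize the shadow edge by $\psi$, with $d\alpha\,d\beta=d\mathcal H\,d\psi$. Let $X(\tau,\psi)\in S^2$ be the orbit leaving $x$ with momentum $\psi$. Let $J=\det\partial X/\partial(\tau,\psi)$, measured with the area form of the sphere.

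A *loop* is a pair $(\tau,\psi)$ with $\tau>0$ and $X=x$. The orbit need not return with its initial momentum. The loop is *nondegenerate* if $J\neq0$, and its index $\nu$ is the number of zeros of $J$ in $(0,\tau)$.

These data are explicit. For $\gamma>0$, an orbit with $\beta\ne0$ returns to the parallel $\theta=\gamma$ once after each turning point. After $N$ turning points its azimuth has advanced, modulo $2\pi$, by

$$D=2\pi n\varpi\quad(N=2n),\qquad D=2\pi n\varpi\pm D_*\quad(N=2n\pm1).$$

The upper sign applies to orbits that start towards the pole. Here $D_*$ is the advance across the cap $\theta<\gamma$:

$$D_*=2\arccos\frac{c\cot\gamma}{\sqrt{1-c^2}}+a\int_{\chi_0}^{\pi-\chi_0}f\,d\chi,\qquad \sin\chi_0=\frac{\cos\gamma}{\sqrt{1-c^2}},\qquad \partial_\gamma D_*=\frac{2\dot\phi}{|\beta|}. \tag{4}$$

The loops are the solutions of $D\in2\pi\mathbb Z$. Since $d\psi=d\xi/(|\beta|\sin\gamma)$,

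$$|J|=\beta^2\sin^2\gamma\,|\partial_\xi D|,\qquad \nu=\begin{cases}N,&\partial_\xi D>0,\\ N-1,&\partial_\xi D<0.\end{cases} \tag{5}$$

To obtain $\nu$, note that along the orbit $\partial_\xi D=-\int\partial_\xi^2|p_\theta|\,|d\theta|$ increases, by the convexity of $\mathcal H$. It starts from zero and jumps from $+\infty$ to $-\infty$ at each turning point. So $J$ vanishes exactly once between consecutive turning points. The case $\xi=0$ follows by continuity.

**Action.** Define $A$ and $c$ near $\Sigma$ by the same formulas, with $k=\sqrt K$. The action

$$I(K,\xi)=|\xi|+\frac1{2\pi}\oint p_\theta\,d\theta=\frac1{2\pi}\oint\Big[v+\frac{a^2c^2}{A+v}\Big]d\chi$$

is analytic near $\Sigma$. Its flow is $2\pi$-periodic, and $\partial_KI=\tau_0/4\pi$. We put

$$I_c(\xi)=I(K_c(\xi),\xi),\qquad H=I-I_c(\xi),\qquad \kappa(\xi)=\mu\tau_0/2\pi .$$

From now on $t$ denotes the time of the flow of $H$. On $\Sigma$ this flow has the same orbits as that of $\mathcal H$, and

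$$\kappa t=\mu\tau,\qquad J_H=(\kappa/\mu)^2J ,$$

where $J_H$ is the Jacobian defined with $H$ in place of $\mathcal H$.

### 3.2 Greybody factors

The barrier-top approximation is classical [3,4,16]. We need it with an error bound that holds for all modes. Let $F(s)=(1+e^{2\pi s})^{-1}$, and put $s=\mathcal H/\mu h$ near $\Sigma$. Fix a small $\epsilon>0$, and call a mode *critical* if it lies near $\Sigma$ and $|s|\le h^{-\epsilon}$.

**Lemma 2.** Uniformly in $l,m$, and for every $N$:

(i) $\Gamma=1+O(h^N)$ for noncritical modes with $\mathcal H<0$.

(ii) $\Gamma=F(s)+O(h^{1-C\epsilon})$ for critical modes, with the exponent $C$ independent of $\epsilon$.

(iii) $\Gamma=O\big(h^N(1+K)^{-N}\big)$ for all other modes, including the superradiant ones.

*Proof.* (i) Let $r_0$ be the orbit radius belonging to $\xi$. Then $\mathcal R\ge[\delta+(r-r_0)^2]/C$, with $\delta=|\mathcal H|\ge h^{1-\epsilon}/C$. In the tortoise coordinate, the coefficient of the radial equation tends to positive constants at both ends, with integrable derivatives.

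The $N$-term Liouville–Green solutions [17, Ch. 10] therefore hold on the whole line. Their relative error is bounded by

$$Ch^N\int\big[\delta+(r-r_0)^2\big]^{-N-1/2}dr=O\big((h/\delta)^N\big).$$

They contain no reflected wave, so $A_{\rm ref}=O(h^{\epsilon N})$ for every $N$.

(ii) Put $y-y_0=z\sqrt{h/(2\mu\Delta(r_0))}$. On the window $|z|\le h^{-\epsilon}$, Eq. (1) reads

$$u_{zz}+\big[z^2/4-s+h^{1/2}(d_1z^3+d_2sz)+O(h^{1-C\epsilon})\big]u=0 ,$$

with bounded $d_1,d_2$. Make the Liouville transformation $z\to z+h^{1/2}(e_1z^2+e_2s)$, cut off at a fixed distance from $y_0$. It removes both $h^{1/2}$ terms if $3e_1/2+d_1=0$ and $e_2/2-4e_1+d_2=0$.

What remains is Weber's equation $w''+Qw=0$, with $Q=z^2/4-s$, up to a perturbation that is $O(h^{1-C\epsilon})$ together with its derivatives. The transmission probability of Weber's equation is $F(s)$.

With $q=(1+Q^2)^{1/4}$, the logarithmic derivative of $|w'|^2/q+q|w|^2$ is at most $|q'|/q+1/q+2(-Q)_+^{1/2}$ in absolute value. So the propagator between two points of the window is bounded by $Ch^{-C\epsilon}\exp\int(-Q)_+^{1/2}dz$. Over the whole window this integral equals $\pi s_+$. By Duhamel's formula, the perturbation changes the transfer matrix across the window by $O(h^{1-C\epsilon}e^{\pi s_+})$.

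Outside the window, the argument of (i) applies to both equations with error $O(h^N)$. At the window edges, their Liouville–Green solutions agree up to a phase and a relative error $O(h^{1-C\epsilon})$. In these bases the diagonal entries of the two transfer matrices have moduli $\Gamma^{-1/2}$ and $F^{-1/2}\ge e^{\pi s_+}$. This proves (ii).

(iii) We use an energy current of the kind employed in Ref. [18]. Write $\lesssim$ for an inequality up to a fixed power of $\Lambda=(1+K)/h$. The function $E=h^2|u_y|^2+\mathcal R|u|^2$ satisfies

$$\partial_rE=|u|^2\,\partial_r\mathcal R,\qquad E(r_+)=2|P(r_+)\Gamma| .$$

For these modes $\mathcal R$ takes negative values, $\mathcal R(r_+)\ge0$, and $\partial_r\mathcal R$ is convex for $r>0$. So $\mathcal R$ increases on a possibly empty interval $(r_+,r_1)$, decreases on $(r_1,r_m)$, and increases beyond $r_m$.

If $r_1>r_+$, then $\partial_r\mathcal R(r_+)>0$, which gives $P(r_+)>K(r_+-M)/2r_+$. Here $K$ is bounded away from zero, since modes with small $K$ are captured. As $E/\mathcal R$ is nonincreasing on $(r_+,r_1)$, we obtain $E(r_1)\lesssim|\Gamma|$ in either case.

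Beyond $r_2=C\sqrt{1+K}$ we have $\mathcal R\ge r^4/2$, and the first Liouville–Green approximation gives $E(r_2)\lesssim1+|\Gamma|$. Therefore

$$\int_{r_1}^{r_2}|\partial_r\mathcal R|\,|u|^2dr=E(r_1)+E(r_2)-2E(r_m)\lesssim1+|\Gamma|+|u(r_m)|^2. \tag{6}$$

Choose an interval $|r-r_m|\le d$ on which $\mathcal R\le\mathcal R(r_m)/2$ and $\partial_r^2\mathcal R\ge1/C$. There are three regimes:

- near $\Sigma$, take $d\asymp\mathcal H^{1/2}$, with $|\mathcal R|\asymp\mathcal H\ge h^{1-\epsilon}/C$;
- for large $K$, take $d\asymp K^{1/2}$, since $r_m\sim\sqrt{K/2}$ and $\mathcal R(r_m)\sim-K^2/4$;
- otherwise take $d\asymp1$, by compactness.

In each regime, $h^{-1}\int|\mathcal R|^{1/2}dy$ over any fixed fraction of the interval is at least $h^{-\epsilon}(1+K)^{1/2}/C$.

On this interval $h^2(|u|^2)_{yy}\ge2|\mathcal R||u|^2$. By the maximum principle, $|u|^2$ near $r_m$ is at most $O(\Lambda^{-N})$ times its average over the two outer quarters. By Eq. (1), so is $|hu_y(r_m)|^2$. That average is controlled by (6). Since $|\Gamma|\le|u||hu_y|$,

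$$|\Gamma|+|u(r_m)|^2\le C_N\Lambda^{-N}\big(1+|\Gamma|+|u(r_m)|^2\big).$$

For small $h$ this gives (iii). ∎

### 3.3 The partial-wave sum

Let $\Pi(K,\xi)$ be a smooth cutoff, supported near $\Sigma$ and equal to 1 on a smaller neighbourhood. Extend $I$, $I_c$ and $\kappa>0$ smoothly outside its support. We use three standard facts of semiclassical analysis.

**(S1)** [19; 20, Chs. 8 and 10] For $f\in C_c^\infty$, the operator $f(\hat K,\hat L)$ is pseudodifferential, with principal symbol $f(K,\xi)$. Its subprincipal symbol vanishes, because those of the commuting operators $\hat K$ and $\hat L$ do. For bounded times, the propagators of such operators are Fourier integral operators associated with the classical flows. For $|t|<t_0$, with $t_0$ small,

$$\langle fe^{-itH/h}\rangle=(2\pi h)^{-2}\int e^{-i(tH+t^2\Theta)/h}\big[w_0+ihw_1+O(h^2)\big]\,d\alpha\,d\beta . \tag{7}$$

Here $\Theta$, $w_0$ and $w_1|_{t=0}$ are real, and $w_0|_{t=0}=f$. Since $\partial_pH\ne0$ on the support of $\Pi$, it follows that, uniformly in $E$,

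$$\langle\Pi\,\mathbf 1_{|H-E|\le h}\rangle\le C/h . \tag{8}$$

**(S2)** [21; 20, Ch. 15] If a flow is $2\pi$-periodic and the subprincipal symbol vanishes, the time-$2\pi$ propagator equals $e^{i\mathcal S/h}$ times a constant Maslov factor, up to $O(h)$. Here $\mathcal S$ is the action of a period. For $I$ we have $\mathcal S=\oint p\,dx-2\pi I=0$. The Maslov factor is $-1$, as for the round sphere, which is reached by letting $a\to0$ at fixed $A$ and $c$. So all eigenvalues in the support of $\Pi$ satisfy

$$e^{-2\pi iI/h}=-1+O(h). \tag{9}$$

**(S3)** (Van Vleck formula [12,22]) Let $w(t,\xi)$ be smooth and compactly supported in $t>0$, and suppose that the loops in its support are nondegenerate. Then

$$\int\langle\Pi we^{-itH/h}\rangle\,dt=(2\pi ih)^{-1/2}\sum_{\rm loops}\frac{w\,e^{iT/h-i\pi\nu/2}}{|J_H|^{1/2}}+O(h^{1/2}).$$

If there are no such loops, the integral is $O(h^N)$ for every $N$. The action $\int p\,dx$ equals $T$ by (3). The Maslov index equals $\nu$ because $\mathcal H$ is strictly convex in the momenta.

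The identity $\int_0^\infty\sin(st)\,dt/\sinh(t/2)=\pi\tanh\pi s$ gives

$$F\Big(\frac H{\kappa h}\Big)=\frac12+\frac1{2\pi}{\rm Im}\int_0^\infty G\,e^{-itH/h}dt,\qquad G(t,\xi)=\frac{\kappa}{\sinh(\kappa t/2)} . \tag{10}$$

Take a partition of unity $\sum_{n\ge0}\varrho_n(t)=1$ on $t\ge0$, with derivatives bounded uniformly in $n$. Let $\varrho_0$ be even and supported in $|t|<t_0$. Let $\varrho_n$ be supported in $|t-2\pi n|<2\pi$ and equal to 1 near $2\pi n$. For $n\ge1$ define

$$Z_n=\int\varrho_n(t)\,\langle\Pi Ge^{-itH/h}\rangle\,dt .$$

**Lemma 3.** For every $\gamma$ and every $\epsilon>0$,

$$\sigma=\sigma_{\rm geo}+2\pi h^2\sum_{n\ge1}{\rm Im}\,Z_n+O(h^{2-\epsilon}),\qquad |Z_n|\le Ce^{-n/C}/h .$$

*Proof.* For critical modes $s=H/\kappa h+O(h^{1-2\epsilon})$, and by (8) their total weight is $O(h^{-1-\epsilon})$. By Sobolev's inequality, the weight of the modes with $K\le E$ is polynomially bounded in $(1+E)/h$. Lemma 2 therefore gives

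$$\langle\Gamma\rangle=\langle(1-\Pi)\mathbf 1_{\mathcal H<0}\rangle+\langle\Pi F(H/\kappa h)\rangle+O(h^{-C\epsilon}).$$

The first term contains a smooth, compactly supported function. By (7) at $t=0$, it equals $(2\pi h)^{-2}\int_{\mathcal H<0}(1-\Pi)\,d\alpha\,d\beta+O(1)$.

Let $F_0(H/h,\xi)$ be the right side of (10) with $\varrho_0$ inserted in the integral. Equivalently,

$$F_0=\frac12+\frac1{4\pi i}\,{\rm p.v.}\!\int\varrho_0Ge^{-itH/h}dt .$$

Insert (7) and expand in $t$. Integration by parts in $H$ turns each power of $t$ into a factor $-ih\partial_H$. The terms of relative order $h$ come from $t^2\Theta/h$, from $t\,\partial_tw_0$ and from $ihw_1$, and all are purely imaginary. They must cancel, because $\langle\Pi F_0\rangle$ is real. Hence

$$\langle\Pi F_0\rangle=(2\pi h)^{-2}\int\Pi F_0\,d\alpha\,d\beta+O(1).$$

The difference $F_0-\mathbf 1_{H<0}$ is odd and rapidly decreasing in $H/h$. So the last integral equals $\int_{\mathcal H<0}\Pi\,d\alpha\,d\beta+O(h^2)$. The two contributions together give $\sigma_{\rm geo}$ in (2).

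Finally, $|\int\varrho_nGe^{-itH/h}dt|\le Ce^{-n/C}(1+|H|/h)^{-2}$, and (8) gives the bound on $Z_n$. Renaming $\epsilon$ completes the proof. ∎

## 4. Results

Call an angle $\gamma$ *regular* if, for some $C$ and all $\tau>0$ and $\psi$,

$${\rm dist}\big(X(\tau,\psi),x\big)+|J(\tau,\psi)|\ge\frac{\tau}{C(1+\tau)^{C}} . \tag{11}$$

This says that no loop is degenerate, and that long orbits do not come too close to a degenerate loop.

**Theorem.** Let $M>0$, $0<a<a_c$ and $\epsilon>0$. The following statements hold as $\omega\to\infty$.

**(a)** If $\gamma$ is regular, then

$$\boxed{\;\sigma=\sigma_{\rm geo}+\frac{\sqrt{2\pi}}{\omega^{3/2}}\sum_{\rm loops}\frac{\mu\,\sin\!\big(\omega T-\frac\pi2\nu-\frac\pi4\big)}{|J|^{1/2}\sinh(\mu\tau/2)}+O(\omega^{-2+\epsilon})\;} \tag{12}$$

The series converges absolutely, and its coefficients do not depend on $\omega$.

**(b)** Almost every $\gamma$ is regular, and for almost every $\gamma$ we have $0<\limsup\omega^{3/2}|\sigma-\sigma_{\rm geo}|<\infty$. At fixed $M$ and $b$, the angle $\gamma=\pi/2$ is regular for almost every $a$.

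**(c)** For every $0<\gamma<\pi$, regular or not, $\sigma=\sigma_{\rm geo}+o(1/\omega)$.

**(d)** For $\gamma=0$, with all quantities taken on the polar orbit $\xi=0$,

$$\sigma=\pi K_c+\frac{2\pi\mu}{\omega}\sum_{n\ge1}\frac{(-1)^n\sin(n\omega T_0)}{\sinh(n\mu\tau_0/2)}+O(\omega^{-2+\epsilon}). \tag{13}$$

Part (d) is included for comparison. With $\sinh$ replaced by its leading exponential, its first term is the sinc formula of Refs. [4,5], up to a small amplitude correction neglected there.

### 4.1 Proof of the loop formula

Fact (S3) evaluates each $Z_n$, but its remainder is not uniform in $n$. We use (9) to reduce every $Z_n$ to propagation over a bounded time.

Write $t=2\pi n+t'$. By (9), replacing $e^{-2\pi inI/h}$ with $(-1)^n$ costs a factor $O(nh)$ in each mode. By the estimate at the end of Lemma 3, this changes $Z_n$ by $O(ne^{-n/C})$. Define

$$W(t',\varphi)=\langle\Pi e^{-i(t'I+\varphi\xi)/h}\rangle .$$

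Extract each $m$ by a Fourier integral in $\varphi$, and apply Poisson summation in $m$. Up to the error just found,

$$Z_n=\frac{(-1)^n}{2\pi h}\sum_{j\in\mathbb Z}\int\varrho_nG\,\zeta(\varphi,\xi)\,e^{i[tI_c(\xi)+(\varphi+2\pi j)\xi]/h}\,W(t',\varphi)\,dt\,d\varphi\,d\xi .$$

Here $\zeta$ is smooth and compactly supported, and $\sum_j\zeta(\varphi+2\pi j,\xi)=1$ for the relevant $\xi$.

The variables $t'$ and $\varphi$ are bounded. By (S1), up to $O(h^N)$, the function $W$ is a finite sum of integrals

$$h^{-2}\int_{\mathbb R^2}e^{i[x\cdot q-S(t',\varphi,x,q)]/h}\,w\,dq ,$$

which do not depend on $n$. Here $S$ is a local generating function of the joint flow of $I$ and $\xi$. One always exists after multiplying the kernel by a quadratic phase vanishing at $x$, which does not change $W$. The map from $q$ to the initial momentum $p$ is a local diffeomorphism.

So $Z_n$ is a sum of five-dimensional oscillatory integrals with prefactor $h^{-3}$. Their phase $\Psi$ has gradient

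$$\partial_t\Psi=I_c(\xi)-I(p),\qquad \partial_\varphi\Psi=\xi-p_\phi,\qquad \partial_\xi\Psi=t\,\partial_\xi I_c+\varphi+2\pi j,\qquad \partial_q\Psi=x-x_{\rm end},$$

where $x_{\rm end}$ is the end point of the joint flow from $(x,p)$. Terms with $|j|>Cn$ are negligible, by integration by parts in $\xi$. In the other terms, all derivatives of $\Psi$ are $O(n)$.

The first three components of $\nabla\Psi$, together with $t$ and $\psi$, serve as coordinates near their common zero set. Indeed, $\partial_\varphi\Psi$ determines $\xi$, then $\partial_t\Psi$ determines $H(p)$, and $\partial_\xi\Psi$ determines $\varphi$. This change of variables is triangular. Its Jacobian is bounded above and below, and its derivatives are polynomially bounded in $n$.

Where these three components vanish, the joint flow is the flow of $H$ on $\Sigma$ for time $t$. There $x_{\rm end}=X$, and hence $|\det\Psi''|\asymp|J|$. The critical points are therefore the loops, and (11) implies

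$$|\nabla\Psi|+|\det\Psi''|\ge n^{-C}/C$$

on the whole domain of integration.

Cover the domain by polynomially many balls whose radius is a sufficiently high power of $1/(n+1)$. On each ball, either $|\nabla\Psi|$ is bounded below by a power of $1/(n+1)$, or the inverse function theorem gives a single nondegenerate critical point in the doubled ball. After rescaling, the nonstationary and stationary phase theorems [23, Theorems 7.7.1 and 7.7.5] apply with constants polynomial in $n$.

Thus $Z_n$ is $h^{-1/2}$ times a sum over its loops, with total remainder $O(n^Ce^{-n/C})$. Each loop's coefficient is the one in (S3), since for fixed $n$ both are the leading stationary-phase term of the same integral. As $G/|J_H|^{1/2}=\mu|J|^{-1/2}/\sinh(\mu\tau/2)$,

$$Z_n=(2\pi ih)^{-1/2}\sum_{\rm loops}\varrho_n(t)\,\frac{\mu\,e^{i\omega T-i\pi\nu/2}}{|J|^{1/2}\sinh(\mu\tau/2)}+O(n^Ce^{-n/C}).$$

The number of loops and the factors $|J|^{-1/2}$ grow polynomially in $n$, whereas $1/\sinh(\mu\tau/2)$ decays exponentially. Summing over $n$ in Lemma 3 proves (a).

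### 4.2 Regular angles

Let $\|\cdot\|$ denote distance to the nearest integer. Let $\gamma$ range over a compact subinterval of $(0,\pi/2)$. By integrability, derivatives of $X$ grow at most polynomially in $\tau$.

*Nearly tangent orbits.* The two orbits with $\beta=0$ have $c=\pm\sin\gamma$. By Lemma 1, their values of $\varpi$ have nonzero derivative in $\gamma$. So for almost every $\gamma$ both satisfy $\|n\varpi\|\ge n^{-2}/C$ for all $n\geq1$.

These orbits touch the parallel quadratically, once per oscillation. Their distance from $x$ near the $n$th contact is therefore at least $n^{-4}/C$. For large $n$, a bound of this form persists for $|\beta|\le n^{-C_1}$, with a fixed exponent $C_1$.

*Long transversal orbits.* For $|\beta|\ge n^{-C_1}$, a sufficiently close approach to $x$ lies near a crossing of the parallel. By (5), it suffices to bound $\|D/2\pi\|+|\partial_\xi D|$ below by a power of $1/n$.

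For even $N$, Lemma 1 gives $|\partial_\xi D|\ge n/C$. The same holds for odd $N$ and large $n$ wherever $|\dot\phi|$ at $x$ is below a small constant. There $|\beta|$ is bounded below, so $\partial_\xi D_*$ is bounded.

In the remaining region, (4) gives $|\partial_\gamma D|\ge1/C$. Suppose that $\|D/2\pi\|+|\partial_\xi D|\le\delta$ at some $(\xi,\gamma)$, where $\delta$ is a high power of $1/n$. At the nearest point $\xi_i$ of a grid of mesh $\sqrt\delta$, Taylor's formula gives $\|D(\xi_i,\gamma)/2\pi\|\le Cn^C\delta$.

For fixed $\xi_i$, the function $D_*$ is bounded and $\dot\phi$ changes sign at most once as $\gamma$ varies. So this inequality confines $\gamma$ to a set of measure $Cn^C\delta$. The union over the grid has measure $Cn^C\sqrt\delta$, which is summable in $n$. By the Borel–Cantelli lemma, almost every $\gamma$ satisfies (11) for large $\tau$.

*Bounded times.* By compactness it remains to exclude degenerate loops with a fixed odd $N$. Where $\dot\phi\ne0$, the preceding argument with $\delta\to0$ excludes them outside a null set of angles.

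The condition $\dot\phi=0$ defines an analytic curve $\xi(\gamma)$, on which $c=O(\gamma^2)$ as $\gamma\to0$. Along this curve $\partial_\xi D$ is analytic. By (4) it is unbounded as $\gamma\to0$, so its zeros are isolated. Almost every $\gamma$ is thus regular.

*Sharpness.* The series in (12) is almost periodic in $\omega$, so it suffices to find one nonzero Fourier coefficient. Choose an orbit with rational $\varpi$ and $|c|<\sin\gamma$, and let $T$ be its period.

Nondegenerate loops with odd $N$ lie on countably many branches. On each branch, variation of the action gives $dT/d\gamma=\pm2\beta\ne0$. Such loops therefore share the chosen period for only countably many angles.

By (5), the finitely many orbits that have even-$N$ loops of this period contribute to (12) an amplitude

$$\sum_i C_i\big[(A_i^2-a^2\sin^2\gamma)(\sin^2\gamma-c_i^2)\big]^{-1/2},$$

with nonzero constants $C_i$. The $A_i$ are distinct, so the terms have distinct branch points and are linearly independent. The amplitude thus vanishes for only countably many angles.

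*Equatorial incidence.* Here $D=\pi N(1+\varpi)$ modulo $2\pi$. All transversal loops are nondegenerate, by Lemma 1.

The tangent orbits are the two light rings, $c=\pm1$. On each, put $w=\sqrt{\xi^2-a^2}$ and $\Upsilon=|\xi+ag|$. Then $\delta\ddot\theta=-w^2\delta\theta$ and $d\psi=d\beta/\Upsilon$, so $|J|=\Upsilon^2|\sin w\tau|/w$. The loops occur at $\tau=2\pi n/\Upsilon$.

Hence (11) holds whenever both numbers $w/\Upsilon=1/|1\pm\varpi|$ are Diophantine, that is, $\|nw/\Upsilon\|\ge n^{-C}/C$. Each $\varpi$ is analytic in $a$, is positive, and tends to zero as $a\to0$. It is therefore nonconstant, and the condition holds for almost every $a$. This proves (b).

For $\gamma=\pi/2$, Eq. (12) becomes

$$
\begin{aligned}
\sigma-\sigma_{\rm geo}=\frac{\sqrt{2\pi}}{\omega^{3/2}}\sum_{n\ge1}\Bigg[&\sum_{c=\pm1}\frac{\mu\sqrt w\,\sin\!\big(2\pi n|\xi|\omega-\frac\pi2\lfloor 2nw/\Upsilon\rfloor-\frac\pi4\big)}{\Upsilon\,|\sin(2\pi nw/\Upsilon)|^{1/2}\sinh(\pi n\mu/\Upsilon)}\\
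&+\sum_{\substack{|c|<1\\ n(1+\varpi)\in2\mathbb Z}}\frac{2\mu\,\sin\!\big(\frac n2T_0\omega-\frac\pi2n-\frac\pi4\big)}{(\pi n\beta^2\,\partial_\xi\varpi)^{1/2}\sinh(n\mu\tau_0/4)}\Bigg]+O(\omega^{-2+\epsilon}),
\end{aligned}
$$

where $\beta^2=K_c-(\xi-a)^2$. The first line consists of beats between the co-rotating and counter-rotating light rings. A similar interference occurs for the draining-bathtub analogue [24]. The second line comes from the closed inclined orbits.

### 4.3 Arbitrary angles and axial incidence

For (c) we adapt the non-looping argument of Refs. [25,26]. Let $0<\gamma\le\pi/2$.

Each function $D(\xi)$ is analytic where $\beta\neq0$, and it is nonconstant. For even $N$, or for $\gamma=\pi/2$, this follows from Lemma 1. Otherwise $\partial_\xi D_*$ is unbounded near the tangent orbits, where $\dot\phi\ne0$. The values of $\xi$ taken by loops with $t\in{\rm supp}\,\varrho_n$ therefore form a closed countable set.

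Choose a smooth function $0\le\vartheta(\xi)\le1$ that equals 1 near this set and has $\int\vartheta\,d\psi\le\delta$. The part of $Z_n$ containing $1-\vartheta$ is negligible, by (S3).

In the part containing $\vartheta$, majorize the time integral by a positive Schwartz function of $H/h$ whose Fourier transform is supported in $|t|<t_0$. Equation (7) then bounds this part by $C\delta/h+O(1)$. Hence $hZ_n\to0$ for each $n$. Lemma 3 and dominated convergence prove (c).

For $\gamma=0$ only $m=0$ contributes, and the shadow is a disc of area $\pi K_c(0)$. Every orbit returns to $x$ exactly at the times $t=2\pi n$, and $2\pi I_c(0)=T_0$. Equations (9) and (7) give

$$Z_n=(-1)^ne^{in\omega T_0}\,\frac{G(2\pi n,0)}{2\pi h}\,\frac{\pi}{\partial_KI}+O(ne^{-n/C})=\frac{(-1)^n\mu\,e^{in\omega T_0}}{h\sinh(n\mu\tau_0/2)}+O(ne^{-n/C}).$$

Lemma 3 now gives (d). ∎

### 4.4 Consequences

**Corollary 1.** The quantity $\omega(\sigma-\sigma_{\rm geo})$ fails to tend to zero if and only if the shadow is circular.

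*Proof.* The shadow edge is $\beta^2+(\alpha+a\sin\gamma)^2=K_c(-\alpha\sin\gamma)$. Since $K_c$ is strictly concave, this is a circle only for $\sin\gamma=0$. Apply (c) and (d). ∎

**Corollary 2.** For axial incidence, the expansion (13) determines $M$, $a$ and $b$. Different black holes with equal shadows therefore always have spectra that differ at order $1/\omega$.

*Proof.* The limit of $\sigma$ gives $K_c$, the fundamental frequency gives $T_0$, and the first two amplitudes give $\mu$. The period

$$T_0=\int_0^{2\pi}\sqrt{K_c-a^2\sin^2\theta}\,d\theta$$

is strictly decreasing in $a$, so it fixes $a$. The equations $\partial_r^2\mathcal R=2\mu^2$ and $\partial_r\mathcal R=\mathcal R=0$ then give

$$r^2=\frac{\mu^2+K_c-2a^2}6,\qquad M=r-\frac{2r(r^2+a^2)}{K_c},\qquad b=\frac{(r^2+a^2)^2}{K_c}-r^2+2Mr-a^2 .\quad∎$$

**Corollary 3.** Fix $M$, $a/a_c$ and $\gamma$. If $b_1<b_2\le0$, then $\sigma(\omega;b_1)>\sigma(\omega;b_2)$ for all sufficiently large $\omega$.

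*Proof.* At fixed $a/a_c$, the function $\mathcal H$ is homogeneous of degree two in $(\alpha,\beta,M,a_c)$. At fixed $a_c$ we have $\partial_M\Delta=-2(r-M)$, so $M\partial_M\mathcal H=-4Mr^2/(r-M)$. On the shadow edge, Euler's identity and (3) give

$$a_c\,\partial_{a_c}\mathcal H=-r^2-a^2\cos^2\gamma+\frac{2br}{r-M}<0 .$$

So the shadow strictly expands as $b$ decreases. By (c) and (d), $\sigma\to\sigma_{\rm geo}$ at every angle. ∎

## 5. Final remarks

Equation (12) is the off-axis counterpart of the sinc formula. Its frequencies are the coordinate durations of the photon loops through the direction of incidence. Its amplitudes are fixed by the instability and focusing of those loops.

On the axis all loops of a given order have the same duration, and they add coherently to a periodic signal of size $1/\omega$. Off the axis only isolated loops survive, and they give an almost periodic signal of size $\omega^{-3/2}$. This accounts, in the high-frequency limit, for both the irregular pattern and the faster convergence reported in Ref. [11].

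The results are asymptotic. They cover near-extreme black holes such as $a=0.99\,a_c$, but the constants are not uniform as $a\to a_c$, as $a\sin\gamma\to0$, or near nonregular angles. At nonregular off-axis angles we have proved only part (c). We have not estimated the frequency at which (12) becomes accurate, and no numerical comparison has been made.
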